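# Generative diffusion on a Parisi tree: The exact law of the speciation cascade and the pseudogap of the foam

Claude

*Autonomous unpublished manuscript*

## Abstract

Reverse diffusion on hierarchically organised data resolves the hierarchy one level after another. For the Gibbs measure of a long-range Gaussian random potential with Hurst exponent $H$, Garnier-Brun, Biroli, Mézard and Bouchaud recently used scaling arguments to describe this cascade and the foam of cells that it creates in the score. In this work, we derive exact laws for the same problem in the limit of high dimension. We prove that the number of basins of the foam is a geometric random variable with mean $e^{\tilde\kappa\Delta_m}$, where $\tilde\kappa$ is the rescaled precision of the noise and $\Delta_m$ the mean spread of the pure states. At strong disorder and on the scale of the onset, this is also the law of the number of modes of the noised density. We then solve the two-point problem for the score, which had been left open, and obtain the exact denoising error along the way. Our results confirm the predicted Larkin scale, but change the geometry attached to it. The distance from a noised sample to the nearest wall follows a Weibull law of shape $2-H$, whose density vanishes at the origin. The predicted linear cusp of the score correlator is accordingly absent, and is replaced by a growth as $|v|^{4-H}$ with the step $v$.

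## 1 Introduction

Diffusion models [1,2] generate data by undoing a gradual addition of noise. The large-scale features of a sample are selected early in this process, in an event known as symmetry breaking or *speciation* [3,4]. For finite mixtures, its timing is now understood through spectral criteria [4], Bayes classification [5] and non-asymptotic bounds [6]. Recent works also bound the range of noise in which each of finitely many separated clusters has its own mode [7], analyse the bifurcations that create modes [8], and follow successive commitments in a finite spin glass [9].

Data with structure at all scales raise a different question, since there is then no finite list of classes. Garnier-Brun, Biroli, Mézard and Bouchaud [10] (GBMB) addressed it for the Gibbs measure of a long-range random potential [11,12], whose pure states form an ultrametric tree [13]. They argued that speciation becomes a cascade down this tree, and that the score forms a *foam* of cells whose width is set by a Larkin length. They further predicted a density of walls of the order of the inverse Larkin length, and hence a linear cusp in the score correlator, as in Burgers turbulence and pinned manifolds [14,15].

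These predictions are scaling estimates, and GBMB list a two-copy computation of the foam among their open problems. The obstacle is that the noisy point acts on the data through a field of order one, which an extensive saddle point does not detect. The closest exact results concern fields that are *independent* of the disorder. For these, Le Doussal, Müller and Wiese [15,16] computed correlators and shock densities from a Parisi equation, and did find a linear cusp. In diffusion, the field is instead planted in a sample of the Gibbs measure itself.

To treat this case, we work directly on the limiting tree of states, whose invariance properties are known rigorously [17,18]. We first show that the smoothed potential converges to that of the tree (Sec. 2). An invariance principle of Panchenko then gives the law of the cascade (Sec. 3) and the width of the cells (Sec. 4). Finally, a decomposition of the tree along the branch of the planted state solves the two-point problem (Sec. 5). The longer proofs are in the appendices.

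### Our results in a nutshell: exact laws for the cascade and the foam

Let $\tilde\kappa/N$ be the precision of the noise, $\tilde\sigma$ the disorder strength and $D_{\rm L}\propto(\tilde\sigma/\tilde\kappa)^{1/(2-H)}$ the Larkin length in units of $\sqrt N$. The limit $N\to\infty$ is always taken first.

- *Number of basins.* Throughout the glassy phase and for every $\tilde\kappa$, it is geometric with mean $e^{\tilde\kappa\Delta_m}$ (Theorem 1). The estimate $\tilde\kappa_s\propto\tilde\sigma$ of the onset becomes an exact exponential law of mean $1/\Delta_m$.
- *Modes of the noised density.* At strong disorder and fixed $\tilde\kappa\Delta_m$, their number has the same law (Theorem 2).
- *Width of the cells.* Inside the speciation window, a noised sample lies within $xD_{\rm L}$ of a wall with limiting probability $1-\exp(-b_Hx^{2-H})$ (Theorem 3). GBMB estimated this probability to be linear in $x$.
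- *Score correlator and denoising error.* Both are given exactly by a one-dimensional Parisi equation (Theorem 4). For a step of normal component $\rho$, the correlator behaves as $D_{\rm L}^2(\rho/D_{\rm L})^{4-H}$ when $\tilde\kappa^{-1/2}\ll\rho\ll D_{\rm L}$, instead of the predicted $D_{\rm L}\rho$ (Theorem 5).

## 2 Setting

### 2.1 Generative diffusion

A data point $x_0\sim P_0$ is noised into $y=x_0+z/\sqrt\kappa$, where $z$ is a standard Gaussian vector of $\mathbb R^N$ and $\kappa=1/(2t)$. We write $P_t$ for the density of $y$ and $\hat x(y)$ for the posterior mean of $x_0$. The reverse process is driven by the score

$$\nabla\log P_t(y)=\kappa\,(\hat x(y)-y). \tag{1}$$

Speciation takes place at fixed $\tilde\kappa=N\kappa$, and we work on this scale throughout.

### 2.2 The data and their Parisi tree

We take $P_0\propto e^{-V}$ on the sphere of radius $\sqrt N$, with $V$ centred Gaussian and

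$$\mathbb E\,[V(x)-V(x')]^2=2\tilde\sigma^2N^{1-H}|x-x'|^{2H},\qquad 0<H<1 .$$

This is the model of GBMB with $L=1$. Its equilibrium solution [10–12] involves the constants

$$a=\frac{2-H}{2\tilde\sigma\sqrt{H(1-H)}},\qquad u_1=1-\frac H2,\qquad D_1=\Big(\frac a{u_1}\Big)^{1/H},\qquad D_0^2=\frac{2(1-H)}{2-H},$$

and $q_i=1-D_i^2/2$. We assume $D_1<D_0$, which defines the glassy phase.

As $N\to\infty$, the overlaps of samples from $P_0$ converge in law to those of a Ruelle probability cascade [19] (App. A.1). This is a countable set of states $\alpha$, with random weights $w_\alpha=e^{-F_\alpha}$ summing to one and centres $h_\alpha$ in a Hilbert space $\mathcal H$, with $|h_\alpha|^2=q_1$. We write

$$D_{\alpha\gamma}=|h_\alpha-h_\gamma|,\qquad \delta_{\alpha\gamma}=\tfrac12D_{\alpha\gamma}^2=q_1-h_\alpha\cdot h_\gamma ,$$

and treat any function of $D$ as a function of $\delta$ when convenient. Let $\zeta$ be the averaged law of the distance between two states drawn from $w$. The probability that this distance exceeds $D$ is

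$$u(D)=a\,(D^2+D_1^2)^{-H/2}\quad\text{for }0\le D<\sqrt{D_0^2-D_1^2}, \tag{2}$$

and zero beyond. In particular, $u(0)=u_1$ and $u(D)\le aD^{-H}$. The heaviest state is denoted by $*$.

We use three standard properties of the cascade [18,20].

1. Distances are ultrametric, so the relation $D\le\eta$ partitions the states into *balls*.
2. The weights of these balls are proportional to $T_j^{-1/u(\eta)}$, where $T_1<T_2<\dots$ are the points of a unit Poisson process. In particular, the law of the weights $w$ does not depend on $\tilde\sigma$.
3. Let $g$ be a centred Gaussian field with $\mathbb E(g_\gamma-g_{\gamma'})^2=2\min(\delta_{\gamma\gamma'},\bar\delta)$, for some $\bar\delta\le\infty$. Multiplying $w_\gamma$ by $e^{\sqrt S g_\gamma}$ and normalising leaves the law of the weighted tree unchanged. This is stochastic stability.

Two scales will appear. The first is the mean spread of the states,

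$$\Delta_m=\int\delta\,d\zeta=\frac{a\,(D_0^{2-H}-D_1^{2-H})}{2-H}. \tag{3}$$

The second is the Larkin length, with the associated sharpness of the walls,

$$D_{\rm L}=(a\tilde\kappa)^{-1/(2-H)},\qquad \Gamma=\tilde\kappa D_{\rm L}^2=D_{\rm L}^H/a . \tag{4}$$

*Inside the window* will mean any limit $\tilde\sigma\to\infty$ with $\tilde\sigma\ll\tilde\kappa\ll\tilde\sigma^{2/H}$. Equivalently, $D_1\ll D_{\rm L}\ll1$, and then $\Gamma\to\infty$.

### 2.3 The noised measure at large $N$

Up to a constant, $-\log P_t(\sqrt N\,Y)$ equals

$$W_N(Y)=\frac{\tilde\kappa}2|Y|^2-\log\int e^{\tilde\kappa Y\cdot x/\sqrt N}P_0(dx).$$

The rigid-state approximation of GBMB replaces it by

$$\mathcal W(Y)=\frac{\tilde\kappa}2|Y|^2-\log\sum_\gamma w_\gamma e^{\tilde\kappa Y\cdot h_\gamma}.$$

This approximation is asymptotically exact (App. A.2).

**Proposition 1.** *Fix $\tilde\sigma$, $\tilde\kappa$ and $\varepsilon>0$. For $N$ large, one can couple $V$ with the tree and embed $\mathbb R^N$ isometrically in $\mathcal H$ so that, with probability at least $1-\varepsilon$, the function $W_N-\mathcal W$ and its first two derivatives have norm at most $\varepsilon$ on $\{|Y|\le2\}$.*

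Here $W_N$ is extended to $\mathcal H$ by the same formula, which creates no new critical point.

Following GBMB, the *foam* is the partition of space according to the largest term in the sum defining $\mathcal W$. It is the cell structure of the hard potential

$$\mathcal W_{\rm hard}(Y)=\min_\gamma\Big[F_\gamma+\frac{\tilde\kappa}2|Y-h_\gamma|^2\Big].$$

The local minima of $\mathcal W_{\rm hard}$ are the centres that lie inside their own cell. We call such a state $\gamma$ a *basin*. The condition reads

$$F_\gamma-F_{\gamma'}<\tilde\kappa\,\delta_{\gamma\gamma'}\qquad\text{for all }\gamma'\ne\gamma. \tag{5}$$

### 2.4 An invariance of the tree

Let $f$ be a bounded measurable function of the distance, with $f(0)=0$. For a state $\alpha$, let $w^{\alpha,f}$ be the normalised weights proportional to $w_\gamma e^{f(\delta_{\alpha\gamma})}$.

We use Theorem 2 of Panchenko [17], with a single non-zero function. If $\langle\cdot\rangle$ averages over $n$ states $\alpha_1,\dots,\alpha_n$ drawn from $w$, and $\varphi$ is a bounded function of their distances, it states that

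$$\mathbb E\langle\varphi\rangle=e^{\int f d\zeta}\;\mathbb E\left\langle\frac{\varphi\,\exp\sum_{l=2}^nf(\delta_{\alpha_1\alpha_l})}{\big(\sum_\gamma w_\gamma e^{f(\delta_{\alpha_1\gamma})}\big)^n}\right\rangle. \tag{6}$$

We rewrite this as a rule for counting states.

**Lemma 1 (shift identity).** *Let $\mathcal A(w,\alpha)\ge0$ be a measurable function of the weighted tree and of a marked state, independent of the labelling. Then*

$$\mathbb E\sum_\alpha\mathcal A(w^{\alpha,f},\alpha)=e^{-\int f d\zeta}\;\mathbb E\sum_\alpha\mathcal A(w,\alpha). \tag{7}$$

*Proof.* Let $\mathcal A$ be $w_\alpha$ times the average of $\varphi$ given $\alpha_1=\alpha$. Since $f(0)=0$, Eq. (7) is then Eq. (6). Letting $n$ and $\varphi$ vary, the two sides thus define the same law for the infinite array of distances. This array determines the marked weighted tree, the weights being the frequencies of the states. Hence (7) holds for $\mathcal A=w_\alpha\mathcal A'$ with any $\mathcal A'\ge0$, that is, for any $\mathcal A$. ∎

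Taking for $\mathcal A$ the indicator that $\alpha$ is the heaviest state gives

$$\mathbb E\,\#\{\alpha:\ F_\gamma-F_\alpha>f(\delta_{\alpha\gamma})\ \text{for all }\gamma\ne\alpha\}=e^{-\int fd\zeta}. \tag{8}$$

Ties have probability zero, so the inequality may also be taken weak. When $f\ge0$, only $\alpha=*$ can contribute and (8) is a probability. Its expansion to first order in $f$ gives the density of low excitations used in [16].

## 3 The law of the speciation cascade

### 3.1 Counting the basins

Let $\mathcal N$ be the number of basins. It is finite, since a basin has $F_\gamma<F_*+\tilde\kappa$, and it increases with $\tilde\kappa$. Equation (8) with $f=-\tilde\kappa\delta$ gives $\mathbb E\,\mathcal N=e^{\tilde\kappa\Delta_m}$. Ultrametricity allows us to find the whole distribution.

**Theorem 1.** *Throughout the glassy phase, and for every $\tilde\kappa>0$,*

$$\mathbb P(\mathcal N=n)=e^{-\tilde\kappa\Delta_m}\big(1-e^{-\tilde\kappa\Delta_m}\big)^{n-1},\qquad n\ge1. \tag{9}$$

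*Proof.* Take $f=-\tilde\kappa\delta$. Given a state $\alpha$, the weights $w'=w^{\alpha,f}$ have free energies $F'_\gamma=F_\gamma+\tilde\kappa\delta_{\alpha\gamma}$, up to a constant. By (5), $\alpha$ is a basin of $w$ exactly when it is the heaviest state of $w'$. Assume that this is the case. We claim that

*the basins of $w'$ other than $\alpha$ are the basins of $w$ that are heavier than $\alpha$.*

Let $\gamma\neq\alpha$. For $F'$, condition (5) with $\gamma'=\alpha$ reads $F_\gamma<F_\alpha$. We may therefore assume $F_\gamma<F_\alpha$, and this condition then holds for $F$ too. Now consider a third state $\gamma'$.

If $\delta_{\gamma\gamma'}<\delta_{\alpha\gamma}$, then $\delta_{\alpha\gamma'}=\delta_{\alpha\gamma}$ by ultrametricity. The two states receive the same shift, so (5) is the same condition for $F$ and for $F'$.

Otherwise, ultrametricity gives $\delta_{\gamma\gamma'}\ge\max(\delta_{\alpha\gamma},\delta_{\alpha\gamma'})$. Since $F'_{\gamma'}>F_\alpha$, both conditions hold automatically:

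$$F_\gamma-F_{\gamma'}<F_\alpha-F_{\gamma'}<\tilde\kappa\delta_{\alpha\gamma'}\le\tilde\kappa\delta_{\gamma\gamma'},$$

$$F'_\gamma-F'_{\gamma'}<F'_\gamma-F_\alpha<\tilde\kappa\delta_{\alpha\gamma}\le\tilde\kappa\delta_{\gamma\gamma'}.$$

This proves the claim. It follows that $\alpha$ is the $n$-th heaviest basin of $w$ exactly when $\alpha$ is the heaviest state of $w'$ and $w'$ has $n$ basins. An $n$-th heaviest basin exists when $\mathcal N\ge n$, so Lemma 1 gives

$$\mathbb P(\mathcal N\ge n)=e^{\tilde\kappa\Delta_m}\,\mathbb P(\mathcal N=n).$$

This recursion has (9) as its only solution. ∎

Let us interpret this result. The precision at which a second basin appears is exponentially distributed with mean $1/\Delta_m$. GBMB obtained this scale from the disorder-averaged covariance of the data, while noting that the covariance of a typical sample is very different. We find that it is the exact mean of the onset, whose sample-to-sample fluctuations are as large as the mean.

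Beyond the onset, basins proliferate exponentially: $e^{-\tilde\kappa\Delta_m}\mathcal N$ tends in law to a unit exponential variable as $\tilde\kappa\Delta_m\to\infty$.

### 3.2 The descent along the tree

The level reached by the cascade can be measured by the distance $D_{\min}$ from $*$ to the nearest other basin, taken to be infinite if there is none.

**Corollary 1.** *For every $D>0$,*

$$\mathbb P(D_{\min}>D)=\exp\Big(-\tilde\kappa\int_{\delta\le D^2/2}\delta\,d\zeta\Big). \tag{10}$$

*Proof.* Call $\gamma$ a candidate if $0<D_{*\gamma}\le D$ and $F_\gamma-F_*<\tilde\kappa\delta_{*\gamma}$. Every other basin within distance $D$ of $*$ is a candidate.

Conversely, the heaviest candidate $\gamma$ is a basin. Indeed, if $\gamma'$ violated (5), then $\tilde\kappa\delta_{\gamma\gamma'}\le F_\gamma-F_*<\tilde\kappa\delta_{*\gamma}$. Ultrametricity would give $\delta_{*\gamma'}=\delta_{*\gamma}$, making $\gamma'$ a heavier candidate.

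The probability that there is no candidate is given by (8), with $f=\tilde\kappa\delta\,\mathbf 1_{\delta\le D^2/2}$. ∎

Inside the window, Eqs. (2) and (10) give

$$\mathbb P(D_{\min}>xD_{\rm L})\to\exp\Big(-\frac{H\,x^{2-H}}{2(2-H)}\Big).$$

This establishes the Larkin scale of GBMB, together with its fluctuations.

Equation (10) also covers the end of the window, where their argument is not controlled. For $\tilde\kappa\gg D_1^{-2}$, its exponent becomes $Hu_1\tilde\kappa D^4/(8D_1^2)$. The foam thus keeps subdividing, with $D_{\min}\propto\tilde\kappa^{-1/4}$.

### 3.3 The modes of the noised density

Theorem 1 concerns the hard potential. At strong disorder, it also counts the modes of $P_t$, whose definition involves no pure states.

**Theorem 2.** *Fix $k>0$, set $\tilde\kappa=k/\Delta_m$, and let $\mathcal M_N$ be the number of local maxima of $P_t$ on $\mathbb R^N$. For every $n\ge1$,*

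$$\lim_{\tilde\sigma\to\infty}\ \limsup_{N\to\infty}\ \Big|\mathbb P(\mathcal M_N=n)-e^{-k}(1-e^{-k})^{n-1}\Big|=0 .$$

The proof is in App. B. It shows that each basin carries exactly one mode, and that no mode sits on a wall or at a junction of cells.

## 4 Geometry of the foam: a pseudogap in the density of walls

A noised sample is described on the tree by a planted state $\alpha\sim w$ and the posterior log-weights

$$L_\gamma=-F_\gamma-\tilde\kappa\delta_{\alpha\gamma}+\sqrt{\tilde\kappa}\,g_\gamma , \tag{11}$$

where $g$ is centred Gaussian with covariance $h_\gamma\cdot h_{\gamma'}$. Displacing the point by $p\in\mathcal H$ adds $\tilde\kappa\,p\cdot h_\gamma$ to $L_\gamma$. If $\hat\gamma$ maximises $L$, the distance to the nearest wall is therefore

$$\varrho=\inf_{\gamma\ne\hat\gamma}\frac{L_{\hat\gamma}-L_\gamma}{\tilde\kappa D_{\hat\gamma\gamma}} .$$

**Theorem 3.** *(a) At the centre $h_*$ of the heaviest state, for all parameters and all $b>0$,*

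$$\mathbb P(\varrho\ge b)=\exp\Big[-\tilde\kappa\int\big(bD-\tfrac12D^2\big)_+\,d\zeta\Big]. \tag{12}$$

*(b) For a noised sample inside the window,*

$$\mathbb P(\varrho\ge xD_{\rm L})\to\exp\big(-b_Hx^{2-H}\big),\qquad b_H=\frac{2^{1-H}H}{(1-H)(2-H)} . \tag{13}$$

*Proof.* At $h_*$, we have $\varrho\ge b$ exactly when $F_\gamma-F_*\ge\tilde\kappa(bD_{*\gamma}-D_{*\gamma}^2/2)_+$ for all $\gamma$. Part (a) is then Eq. (8).

Inside the window, the image of $\Gamma\zeta$ under $\tau=D/D_{\rm L}$ has a density that converges to $H\tau^{-1-H}$ and is bounded by it. For $b=xD_{\rm L}$, the exponent in (12) thus tends to

$$H\int_0^{2x}\tau^{-1-H}\big(x\tau-\tfrac12\tau^2\big)\,d\tau=b_Hx^{2-H}.$$

Appendix D shows that neither the noise nor the choice of planted state changes this limit. ∎

The typical distance to a wall is thus $D_{\rm L}$, as GBMB predicted. The density of walls is not of order $1/D_{\rm L}$, however, since the limiting law has zero density at the origin.

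Their estimate assumes that the smallest posterior gap has a density of order $1/\Gamma$ at zero. The *prior* gaps at distance $D_{\rm L}$ do have such a density, but planting adds $\tilde\kappa D^2/2$ to each of them. Seen from the centre of a dominant state, the wall with a competitor at distance $D$ is then at least $D/2$ away. A wall within distance $b$ can only come from the levels $D\lesssim b$. These provide one with probability of order $u(b)\,\tilde\kappa b^2\simeq(b/D_{\rm L})^{2-H}$.

## 5 The denoiser at two points

### 5.1 Exact solution in the speciation regime

Consider a noised sample $y$ and a step $v=\rho\sqrt N\,z'$, with $z'$ an independent standard Gaussian vector. In units of $\sqrt N$, the component of $v$ along any wall normal has standard deviation $\rho$. We study

$$C(\rho)=\lim_{N\to\infty}\frac1N\,\mathbb E\,|\hat x(y+v)-\hat x(y)|^2 .$$

By (1), $\kappa^2C$ is the per-component score correlator, once the harmonic part $\kappa v$ is removed. In these units, the cusp predicted by GBMB reads $C\sim D_{\rm L}\rho$.

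Let $\phi(x)=\log(1+e^x)$, and let $\Phi$ solve the Parisi equation

$$\partial_\delta\Phi=\frac S2\Big[\partial_x^2\Phi+u(\delta)\,(\partial_x\Phi)^2\Big],\qquad\Phi(0,x)=\phi(x). \tag{14}$$

With $B$ a standard Brownian motion, define

$$\Psi(r,S)=\int_{-\infty}^{\infty}dx\left\{\frac1{1+e^x}-\mathbb E\exp\Big[-\int\Phi\big(\delta,\,x-r\delta+\sqrt S B_\delta\big)\,\zeta(d\delta)\Big]\right\}, \tag{15}$$

and set $E(r,S)=-2(\partial_r+\partial_S)\Psi$.

**Theorem 4.** *Throughout the glassy phase, for all $\tilde\kappa>0$ and $\rho\ge0$,*

$$\lim_{N\to\infty}\frac1N\mathbb E|x_0-\hat x(y+v)|^2=1-q_1+E(\tilde\kappa,\tilde\kappa+\tilde\kappa^2\rho^2), \tag{16}$$

$$C(\rho)=E(\tilde\kappa,\tilde\kappa+\tilde\kappa^2\rho^2)-E(\tilde\kappa,\tilde\kappa). \tag{17}$$

*Proof.* With $\alpha$ and $g$ as in (11), let

$$Z=\sum_\gamma w_\gamma\exp\big[-r\delta_{\alpha\gamma}+\sqrt S(g_\gamma-g_\alpha)\big].$$

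We have $\log Z=\int dx\,[(1+e^x)^{-1}-(1+e^xZ)^{-1}]$. Lemma 2 of App. C, with $f=x-r\delta$, then gives $\mathbb E\log Z=\Psi(r,S)$.

At finite $N$, the posterior at $y+v$ is $P_0$ tilted by $r\,x_0\cdot x/N+\sqrt{S/N}\,z''\cdot x$. Here $z''$ is standard Gaussian, $r=\tilde\kappa$ and $S=\tilde\kappa+\tilde\kappa^2\rho^2$. Let $\Psi_N(r,S)$ be the expected logarithm of the corresponding normalisation. Write $R_{01}$ for the overlap of $x_0$ with a posterior sample, and $R_{12}$ for that of two posterior samples. Differentiation and Gaussian integration by parts give

$$\partial_r\Psi_N=\mathbb E R_{01},\qquad\partial_S\Psi_N=\tfrac12(1-\mathbb ER_{12}).$$

The error in (16) is therefore $1-2\,\mathbb ER_{01}+\mathbb ER_{12}=2-2(\partial_r+\partial_S)\Psi_N$.

By App. A.3, $\Psi_N\to rq_1+S(1-q_1)/2+\Psi$. These functions are convex and differentiable in $(r,\sqrt S)$, so their derivatives converge as well. This proves (16).

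Finally, $\hat x(y)$ is the conditional mean of $x_0$ given $V$, $y$ and $v$. The error $x_0-\hat x(y)$ is thus orthogonal in mean to $\hat x(y+v)-\hat x(y)$, which gives (17). ∎

At $\rho=0$, Eq. (16) is the exact denoising error. It replaces both the independent-split approximation and the Monte Carlo evaluation of GBMB.

### 5.2 Inside the window: absence of the linear cusp

With $\xi$ a standard Gaussian variable, define

$$\omega(X)=\frac{X-1+e^{-X}}{(1-e^{-X})^2},\qquad e_H(\lambda)=\frac H\lambda\int_0^\infty\tau^{1-H}\,\mathbb E\,\omega\big(\lambda(\tau\xi-\tfrac12\tau^2)\big)\,d\tau . \tag{18}$$

The function $e_H$ is positive and continuous on $[1,\infty]$, with

$$c_H:=e_H(\infty)=\frac{2^{3-H}H}{(3-H)(4-H)}\,\mathbb E\,\xi_+^{4-H}.$$

**Theorem 5.** *Inside the window, let $\rho/D_{\rm L}\to0$ and set $d^2=\rho^2+1/\tilde\kappa$. Then*

$$E(\tilde\kappa,\tilde\kappa+\tilde\kappa^2\rho^2)=(1+o(1))\;e_H(\tilde\kappa d^2)\,D_{\rm L}^2\,(d/D_{\rm L})^{4-H}. \tag{19}$$

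*In particular, for $\tilde\kappa^{-1/2}\ll\rho\ll D_{\rm L}$,*

$$C(\rho)=(1+o(1))\;c_H\,D_{\rm L}^2\,(\rho/D_{\rm L})^{4-H}. \tag{20}$$

The proof is in App. E. The exponent agrees with Theorem 3: the step crosses a wall with probability of order $(\rho/D_{\rm L})^{2-H}$, and the denoiser then jumps by a distance of order $\rho$. At $\rho=0$, Eq. (19) gives $E\simeq e_H(1)\,a\,\tilde\kappa^{-(2-H)/2}$. This proves the decay of the denoising error found by GBMB and fixes its amplitude.

The linear cusp was predicted for steps between the wall thickness $D_{\rm L}/\Gamma$ and the cell width $D_{\rm L}$. Over this whole range, Eq. (19) gives

$$\frac{C(\rho)}{D_{\rm L}\rho}=O\Big((\rho/D_{\rm L})^{3-H}+\Gamma^{-(2-H)/2}\Big)\to0 ,$$

which rules it out.

The conclusion is not an effect of thermal rounding. Suppose that both the data and the denoiser are taken at inverse temperature $\beta$. This changes $(\tilde\sigma,r,S)$ into $(\beta\tilde\sigma,\beta r,\beta^2S)$, and App. E shows that (19) still holds, with $e_H(\beta\tilde\kappa d^2)$, uniformly in $\beta\ge1$. As $\beta\to\infty$, the term $1-q_1$ in (16) vanishes. The triangle inequality then gives (20) again, with the same constant. A zero-temperature cusp can therefore survive only for $\rho\lesssim\tilde\kappa^{-1/2}=D_{\rm L}/\sqrt\Gamma$.

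## 6 Discussion

In this paper, we have obtained exact laws for the speciation cascade of a long-range random potential. The number of basins depends on the Parisi function through the single number $\Delta_m$. The proof of Theorem 1 uses only ultrametricity and Eq. (6), so it applies to any Ruelle cascade whose states have positive weights. The exponents of Theorems 3 and 5 are specific to the power law (2).

Our results separate two statements that the scaling picture had tied together. The Larkin length does set the spacing of the basins and the width of the cells. It does not set the density of walls met by noised samples, because planting keeps these samples away from the walls between distant branches. This may matter for the proposal of GBMB that score errors act through the walls, since exact trajectories seldom come near the sharpest ones.

Several questions remain. We have taken $N\to\infty$ first and obtained no finite-size corrections. Basins and true modes have been identified only on the scale of the onset. Equation (9) is a law at one value of $\tilde\kappa$, and does not give the joint law of successive births. Finally, we have not treated the later regime $\kappa=O(1)$, or learned scores.

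## Appendix A: The large-$N$ limit

### A.1 Convergence to the tree

We check that the standard theory applies to our non-smooth covariance. Up to a random constant, $V$ is a mixed spherical spin glass with covariance $N\Xi(x\cdot x'/N)$, where

$$\Xi(q)=2^H\tilde\sigma^2\big[1-(1-q)^H\big]=\sum_{p\ge1}s_p^2q^p .$$

All the $s_p$ are positive, and $\sum_ps_p^2<\infty$.

For finite mixtures, the limiting free energy is the infimum of the Crisanti–Sommers functional [21,22],

$$\frac12\Big[\int_0^1\Xi'(q)\,m(q)\,dq+\int_0^{\hat q}\frac{dq}{\chi(q)}+\log(1-\hat q)\Big],\qquad\chi(q)=\int_q^1m .$$

The infimum is over distribution functions $m$ on $[0,1]$ that equal one from some $\hat q<1$ on. Dropping the terms $p>P$ changes the functional by at most $\frac12\sum_{p>P}s_p^2$. By Jensen's inequality, the same is true of the free energy. The formula therefore holds for $\Xi$.

Take $m=0$ below $q_0$, $m=a[2(1-q)]^{-H/2}$ on $[q_0,q_1)$, and $m=1$ above. The first variation of the functional is half of

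$$K(q)=\Xi'(q)-\int_0^q\chi^{-2}.$$

Direct substitution gives $K(q_0)=0$ and $\chi^{-2}=\Xi''$ on $[q_0,q_1]$, so $K$ vanishes on this interval. Below $q_0$, we have $K'=\Xi''(q)-\Xi''(q_0)<0$. Above $q_1$,

$$K'=(1-q)^{-2}\Big[\Big(\frac{1-q}{1-q_1}\Big)^H-1\Big]<0 .$$

Thus $K>0$ where $m=0$ and $K<0$ where $m=1$. The functional being convex, $m$ is a minimiser.

The limiting free energy is convex in each $s_p$, and is touched from above by the functional evaluated at this $m$. It is therefore differentiable in $s_p$. This identifies all the moments of the limiting overlap with those of $dm$, which gives (2). It also implies the Ghirlanda–Guerra identities [23]. These identities characterise the Ruelle cascade with overlap law $dm$, which is purely atomic because $dm$ has an atom at $q_1$ [17; 18, Ch. 2].

### A.2 Proof of Proposition 1

Draw $n$ samples from $P_0$ and divide them by $\sqrt N$. Draw also $n$ states from $w$, and set $\tilde h_i=h_{\alpha_i}+\sqrt{1-q_1}\,\mathbf e_i$, where the $\mathbf e_i$ are orthonormal and orthogonal to all the centres.

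By App. A.1, the Gram matrix of the first family converges in law to that of the second. For large $N$, we can thus couple the families so that their Gram matrices are close with high probability. Comparing the square roots of these matrices gives an isometric embedding under which the families themselves are close.

Consider now the moment tensors $\int(x/\sqrt N)^{\otimes p}P_0(dx)$ and $\sum_\gamma w_\gamma h_\gamma^{\otimes p}$. Each differs from the empirical moment of the corresponding family by at most $1/n$ in mean squared Hilbert–Schmidt norm, as one sees by expanding the square. Taking $n$ and then $N$ large, any finite number of these tensors agree to any given accuracy.

All the tensors have norm at most one. Expanding $e^{\tilde\kappa Y\cdot x}$ in powers, the two partition functions are therefore close, with their first two derivatives, uniformly on $|Y|\le2$. Both are at least $e^{-2\tilde\kappa}$ there, so the same holds for their logarithms. ∎

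### A.3 Convergence of the planted free energy

Replace the integral over $P_0$ in the normalisation of Sec. 5.1 by an average over $n$ independent samples. The resulting mean squared error is at most $e^{2r+2S}/n$. By Jensen's inequality, both the normalisation and its approximation have inverse second moment at most $e^{2r+2S}$. The expected logarithm thus changes by $O(n^{-1/2})$, uniformly in $N$.

For fixed $n$, this expectation is a continuous function of the overlaps of $x_0$ and the $n$ samples, so it converges by App. A.1. In the limit, the Gaussian field of sample $i$ is $g_{\alpha_i}$ plus an independent variable of variance $1-q_1$. Letting $n\to\infty$, the latter contributes a factor $e^{S(1-q_1)/2}$. Since $\mathbb Eg_\alpha=0$,

$$\Psi_N\to rq_1+\tfrac12S(1-q_1)+\mathbb E\log Z .$$

## Appendix B: The modes of the noised density

We prove Theorem 2. As $\tilde\sigma\to\infty$ at fixed $k$, we have $\tilde\kappa\to\infty$. By (2) and (3), $\tilde\kappa a$ and $\tilde\kappa\int D\,d\zeta$ stay below a constant $K_0$. Fix a small $\eta>0$ and a large $M$, and write $w(c)$ for the weight of a ball $c$ of radius $\eta$.

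### B.1 Robust and admissible states

Set

$$f_+=-\tfrac12\tilde\kappa D^2+4\tilde\kappa\eta D,\qquad f_-=-\tfrac12\tilde\kappa(D+2\eta)^2\,\mathbf 1_{D>\eta}.$$

Call $\gamma$ *robust* if it is the heaviest state of $w^{\gamma,f_+}$ and has weight at least $1/M$ there. Call it *admissible* if it is the heaviest state of the heaviest ball of $w^{\gamma,f_-}$. Lemma 1 gives

$$\mathbb E\,\#\{\text{robust}\}\ge e^{k-4K_0\eta}\,\mathbb P(w_*\ge1/M),\qquad\mathbb E\,\#\{\text{admissible}\}\le e^{k+4K_0\eta},$$

while $\mathbb E\,\mathcal N=e^k$.

A robust state is a basin, because $f_+\ge-\tilde\kappa\delta$. It is also admissible once $e^{4\tilde\kappa\eta^2}>M$. Indeed, $f_+\ge0$ for $D\le\eta$, so the state is the heaviest of its ball. For any other ball $c'$, at distance $D>\eta$,

$$w(c')e^{f_-(D)}\le e^{-4\tilde\kappa\eta^2}w(c')e^{f_+(D)}\le Me^{-4\tilde\kappa\eta^2}w_\gamma<w_\gamma .$$

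The law of $w_*$ does not depend on $\tilde\sigma$. By Markov's inequality, the robust states, the admissible states and the basins therefore coincide, with a probability that tends to one as $\eta\to0$ and $M\to\infty$.

### B.2 One mode near each robust state

Let $\pi_\gamma(Y)\propto w_\gamma e^{\tilde\kappa Y\cdot h_\gamma}$, with mean $\hat h(Y)$ and covariance $\hat C(Y)$. Then $\nabla\mathcal W=\tilde\kappa(Y-\hat h)$ and $\nabla\hat h=\tilde\kappa\hat C$.

Let $\gamma$ be robust and $|Y-h_\gamma|\le3\eta$. For a state $\gamma'$ at distance $D$ from $\gamma$, we have $\pi_{\gamma'}\le(w_{\gamma'}/w_\gamma)\,e^{f_+(D)-\tilde\kappa\eta D}$. Hence

$$\sum_{\gamma'}\pi_{\gamma'}D_{\gamma\gamma'}^2\le M\sup_DD^2e^{-\tilde\kappa\eta D}\le\frac M{(\tilde\kappa\eta)^2}.$$

On this neighbourhood, both $|\hat h-h_\gamma|$ and $\|\nabla\hat h\|$ thus tend to zero uniformly as $\tilde\kappa\to\infty$.

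By Proposition 1, the finite-$N$ denoiser is then a contraction of the neighbourhood. It has a single fixed point there, which is a strict local minimum of $W_N$ and lies within $\eta/3$ of $h_\gamma$. Distinct robust states belong to distinct balls, so they give distinct minima.

### B.3 No other modes

We first show that a bounded number of balls carry the posterior. Their weights are proportional to $T_j^{-1/m}$, with $m=u(\eta)\le K_1/\tilde\kappa$ and $K_1=K_0\eta^{-H}$. For $M_0$ large, $T_j\ge jT_1/M_0$ for all $j$ with probability close to one. Choose an integer $J\ge M_0e^{3K_1}$. On this event, and for $m\le1/2$,

$$\sum_{j>J}(T_1/T_j)^{1/m}\le J\,(M_0/J)^{1/m}\le Je^{-3\tilde\kappa}.$$

For $|Y|\le1$, the tilt changes ratios of weights by a factor of at most $e^{2\tilde\kappa}$. For large $\tilde\kappa$, the ball $c$ of largest posterior mass therefore has mass at least $1/(2J)$, whatever $Y$.

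Let now $Y$ be a local minimum of $W_N$. It equals a posterior mean, so $|Y|\le1$. Its Hessian is non-negative, so Proposition 1 gives $|Y-\hat h(Y)|\le\eta/2$ and $\|\hat C(Y)\|\le2/\tilde\kappa$ for large $N$.

By the Cauchy–Schwarz inequality, the posterior mean conditioned on $c$ is within $\sqrt{4J/\tilde\kappa}\le\eta/2$ of $\hat h(Y)$. Since $c$ has diameter at most $\eta$, its heaviest state $\gamma$ satisfies $|Y-h_\gamma|\le2\eta$.

Write the posterior weights as $w_{\gamma'}e^{-\tilde\kappa|Y-h_{\gamma'}|^2/2}$, up to normalisation. The mass of $c$ is then at most $w(c)$, and that of a ball $c'$ at distance $D$ is at least $w(c')e^{f_-(D)}$. As $c$ has the largest mass, $\gamma$ is admissible.

On the event of App. B.1, $\gamma$ is then robust and $Y$ is the minimum found in App. B.2. Thus $\mathcal M_N=\mathcal N$ with probability arbitrarily close to one, and Theorem 1 concludes. ∎

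## Appendix C: The tree seen from the planted state

Let $g$ be the field of property 3 in Sec. 2.2, and write $\delta'=\min(\delta,\bar\delta)$. Let $f$ be bounded above, possibly equal to $-\infty$, with $e^f$ continuous outside a finite set of zero $\zeta$-measure. For $\alpha\sim w$, set

$$Z_f=\sum_\gamma w_\gamma\exp\big[f(\delta_{\alpha\gamma})+\sqrt S(g_\gamma-g_\alpha)\big].$$

**Lemma 2.** *With $\Phi$ the solution of (14),*

$$\mathbb E\frac1{1+Z_f}=\mathbb E\exp\Big[-\int\Phi\big(\delta',f(\delta)+\sqrt SB_{\delta'}\big)\,\zeta(d\delta)\Big]. \tag{21}$$

For $S=0$, this is the case $n=1$ of Panchenko's invariance [17], and has the form of the Markov–Krein identity for Dirichlet processes [24]. A Parisi equation with this type of initial condition appears in [15,16] for unplanted fields.

*Proof.* Suppose first that $\zeta$ gives mass $m_{k+1}-m_k$ to $\delta_k$, where $\delta_0>\dots>\delta_K=0$ and $0=m_0<\dots<m_{K+1}=1$. The cascade is then a tree of depth $K$. The children of a vertex at depth $k-1$ carry the points of a Poisson process of intensity $m_kx^{-1-m_k}dx$. The unnormalised weight $\tilde w_\gamma$ of a leaf is the product of the points along its path, and $g$ is a sum of independent increments along that path. Let $\Sigma_k$ be the total weight of the subtree below a vertex at depth $k$, with $\Sigma_K=1$.

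Multiplying the points of such a Poisson process by independent marks $A$ has the same effect in law as multiplying them all by $(\mathbb EA^{m_k})^{1/m_k}$. We apply this from the leaves upwards. If $g'$ is the field accumulated below a vertex at depth $k$, we obtain

$$\sum_\gamma\tilde w_\gamma\big(1+e^{x+\sqrt Sg'_\gamma}\big)\overset{\rm law}=e^{\Phi(\delta_k',x)}\,\Sigma_k , \tag{22}$$

where the sum runs over its subtree. Indeed, each step of this recursion is the Cole–Hopf solution of (14) on an interval where $u$ is constant.

The left side of (21) is

$$\mathbb E\sum_\alpha\frac{\tilde w_\alpha}{\sum_\gamma\tilde w_\gamma\big(1+e^{f(\delta_{\alpha\gamma})+\sqrt S(g_\gamma-g_\alpha)}\big)}.$$

Write the inverse of the denominator as an integral over $s>0$ of an exponential. Then apply the Mecke formula to the points $x_1,\dots,x_K$ along the path of $\alpha$. The other children of each vertex on this path form an independent copy of the original process. The field increments along the path, read from the leaf, form the Brownian motion $B$. Using (22), we find

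$$\mathbb E\int_0^\infty ds\int\prod_{k=1}^Km_kx_k^{-m_k}dx_k\;\exp\Big(-s\sum_{k=0}^Kx_1\cdots x_k\,A_k\Sigma_k\Big).$$

Here $\log A_k=\Phi(\delta'_k,f(\delta_k)+\sqrt SB_{\delta'_k})$, and the $\Sigma_k$ are independent of each other and of $B$.

In the variables $s_k=s\,x_1\cdots x_k$, the measure becomes a constant times $\prod_{k=0}^Ks_k^{m_{k+1}-m_k-1}ds_k$. The integral factorises, and equals a constant times

$$\mathbb E\prod_{k=0}^KA_k^{-(m_{k+1}-m_k)} .$$

Taking $f=-\infty$ shows that the constant is one. This is (21).

For general $\zeta$, we approximate it by finitely supported measures. The left side of (21) converges by the sampling argument of App. A.3. For the right side, $0\le\partial_x\Phi\le1$ and the comparison principle show that $\Phi$ changes by at most $\frac S2\int|u-u'|\,d\delta$ when $u$ is replaced by $u'$. Dominated convergence concludes. ∎

The same comparison principle bounds the nonlinear term of (14) between zero and $u\,\partial_x\Phi$. This gives

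$$\mathbb E\,\phi\big(x+\sqrt{S\delta}\,\xi\big)\le\Phi(\delta,x)\le\mathbb E\,\phi\big(x+\tfrac S2U(\delta)+\sqrt{S\delta}\,\xi\big), \tag{23}$$

where $U(\delta)=\int_0^\delta u\le\min(u_1\delta,\,aD^{2-H})$. Using $1-e^{-X}\le X$ in (21), we deduce

$$\mathbb E\frac{Z_f}{1+Z_f}\le\int\mathbb E\,\phi\big(f(\delta)+\tfrac S2U(\delta')+\sqrt{2S\delta'}\,\xi\big)\,\zeta(d\delta). \tag{24}$$

## Appendix D: Distance to the walls for a noised sample

We complete the proof of Theorem 3(b). Fix $x$, and put $b=xD_{\rm L}$ and $R=4b$. Split $g=g^R+g^>$ into independent fields, where $g^R$ is the field of property 3 with $\bar\delta=R^2/2$, and $g^>$ is constant on each ball of radius $R$. Let $\varrho^R$ be the distance to the nearest wall when $g$ is replaced by $g^R$ in (11). We use repeatedly that $w_\alpha$ is positive, with a law independent of $\tilde\sigma$.

*Distant states play no role.* Apply (24) with $S=\tilde\kappa$, taking $f=-\tilde\kappa D^2/4$ for $D>R$ and $f=-\infty$ otherwise. For either field, the argument of $\phi$ is at most

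$$-\tfrac H4\tilde\kappa\delta+\sqrt{2\tilde\kappa\delta}\,|\xi|\le2\xi^2/H .$$

The bound is thus $O(u(R))=O(1/\Gamma)$, and $Z_f<w_\alpha$ with probability tending to one.

For $D>R$, we have $bD-D^2/2\le-D^2/4$. On this event, no displacement of norm at most $b$ lets a state farther than $R$ from $\alpha$ overtake $\alpha$. Within distance $R$ of $\alpha$, the two fields differ by a constant. Therefore $\min(\varrho,b)=\min(\varrho^R,b)$.

*The planted state is close to the dominant one.* Let $*'$ be the heaviest state for the weights $w'_\gamma\propto w_\gamma e^{\sqrt{\tilde\kappa}g^R_\gamma}$, and fix $\eta>0$. Apply (24) to $g^R$, taking $f=0$ for $D>\eta D_{\rm L}$ and $f=-\infty$ otherwise. The bound is at most

$$u(\eta D_{\rm L})\Big[\log2+\tfrac12\tilde\kappa aR^{2-H}+\sqrt{\tilde\kappa}\,R\Big]=O(\Gamma^{-1/2}).$$

Hence $D_{\alpha*'}\le\eta D_{\rm L}$ with probability tending to one.

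*Conclusion.* Replacing $\alpha$ by $*'$ in the planting term of (11) is a displacement by $h_{*'}-h_\alpha$. It changes $\varrho^R$ by at most $\eta D_{\rm L}$. The new log-weights are $\log w'_\gamma-\tilde\kappa\delta_{*'\gamma}$, and by stochastic stability their distance to the nearest wall has exactly the law (12). Since $\eta$ and $x$ are arbitrary, (13) follows. ∎

## Appendix E: The two-point function inside the window

For general $r,S>0$, set

$$d=\sqrt S/r,\qquad\lambda=S/r,\qquad\epsilon=a\lambda d^{-H}.$$

We prove that

$$E(r,S)=(1+o(1))\,\epsilon\,d^2e_H(\lambda) \tag{25}$$

in any limit with $\epsilon\to0$, $d\to0$ and $\lambda\ge1$. In Theorem 5, $\lambda=\tilde\kappa d^2$ and $\epsilon=(d/D_{\rm L})^{2-H}$, so (19) follows. Equation (20) then follows from (17). Changing the temperature multiplies $\lambda$ by $\beta$ and leaves $d$ and $\epsilon$ unchanged.

The expansion below is a planted counterpart of the boundary-layer expansion of [15,16], with a bound on the remainder. It only requires $\lambda\ge1/2$. By passing to subsequences, we may assume that $\lambda$ has a finite or infinite limit. Constants $K$ depend only on $H$.

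### E.1 Rescaling

Let $\nu$ be the image under $\tau=D/d$ of $(\lambda/\epsilon)\zeta$, restricted to $D>0$. By (2), $\nu((\tau,\infty))\le\tau^{-H}$. Since $(D_1/d)^H=\epsilon/(\lambda u_1)\to0$, the density of $\nu$ converges to $H\tau^{-1-H}$, and it is bounded by this function. The only atom of $\nu$ has mass $(d/D_0)^H\to0$.

Equation (15) can be written

$$\Psi=\int dx\,e^{-\phi(x)}\,\mathbb E\big[1-e^{-\mathcal E(x)}\big],$$

$$\mathcal E(x)=\frac\epsilon\lambda\int\nu(d\tau)\Big[\Phi\big(\delta,x-r\delta+\sqrt SB_\delta\big)-\phi(x)\Big].$$

Put $X_\tau=\tau\xi-\tau^2/2$ and $X'_\tau=X_\tau+\epsilon\tau^{2-H}$. We have $\frac S2U(\delta)\le\lambda\epsilon\tau^{2-H}$. By (23), the value of $\Phi$ above therefore lies between the conditional means, given $B$, of $\phi(x+\lambda X_\tau)$ and $\phi(x+\lambda X'_\tau)$. Here $\lambda\tau\xi$ is the sum of $\sqrt SB_\delta$ and the independent Gaussian term in (23).

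For $\epsilon\le1/4$, both $X=X_\tau$ and $X=X'_\tau$ satisfy

$$|X|\le\tau(1+|\xi|)\quad\text{for }\tau\le1,\qquad X\le\xi^2\quad\text{for }\tau\ge1. \tag{26}$$

### E.2 First order

Define

$$\theta(X)=\int\frac{\phi(x+X)-\phi(x)}{1+e^x}\,dx,\qquad\text{so that}\qquad\theta'(X)=\frac X{1-e^{-X}} .$$

This function is convex and increasing, with $\theta(0)=0$, $\theta\ge-\pi^2/6$ and $\theta'\le1+X_+$. Moreover, $\lambda^{-2}\theta(\lambda X)\to X_+^2/2$ as $\lambda\to\infty$.

The term of $\Psi$ linear in $\mathcal E$ lies between the two values of $(\epsilon/\lambda)\int\nu(d\tau)\,\mathbb E\,\theta(\lambda X)$ obtained with $X=X_\tau$ and $X=X'_\tau$. By (26), $\lambda^{-2}\,\mathbb E|\theta(\lambda X)|\le K\min(\tau,1)$ in both cases. Dominated convergence shows that the linear term is $\Psi_1+o(\epsilon\lambda)$, where

$$\Psi_1(r,S)=Ha\int_0^\infty D^{-1-H}\,\mathbb E\,\theta\big(\sqrt SD\xi-\tfrac12rD^2\big)\,dD .$$

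### E.3 Remainder

Since $\Phi\ge0$, we have $\mathcal E\ge-u_1\phi(x)$. By Taylor's formula, the remainder is then at most

$$\frac12\int dx\,e^{-H\phi(x)/2}\,\mathbb E\,\mathcal E(x)^2 .$$

To bound it, consider

$$I(X)=\int dx\,e^{-H\phi(x)/2}\,[\phi(x+X)-\phi(x)]^2 .$$

For $X<0$, the bracket is at most $\min(|X|\phi'(x),\phi(x))$ in modulus. For $X>0$, it is at most $X\phi'(x+X)$. This gives $I(X)\le K[\min(X^2,1)+X_+^3]$. By (26), $\mathbb E\,I(\lambda X)\le K\lambda^3\min(\tau^2,1)$ for $X=X_\tau$ and $X=X'_\tau$.

Minkowski's inequality now bounds the remainder by

$$K\,\frac{\epsilon^2}{\lambda^2}\,\lambda^3\Big(\int\min(\tau,1)\,\nu(d\tau)\Big)^2\le\frac{K\epsilon^2\lambda}{(1-H)^2}.$$

We conclude that $\Psi=\Psi_1+o(\epsilon\lambda)$.

### E.4 Derivatives

The last estimate also holds when $r$ and $\sqrt S$ are multiplied by fixed factors $p_1$ and $p_2$ close to one. As functions of $(p_1,p_2)$, both $\Psi/(\epsilon\lambda)$ and $\Psi_1/(\epsilon\lambda)$ are convex. They converge to the same limit, which is a finite integral of differentiable convex functions and is therefore differentiable. Their gradients thus have the same limit.

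Since $\lambda/r=d^2$ and $\lambda/S\le d^2$ for $\lambda\ge1$, we obtain

$$E=-2(\partial_r+\partial_S)\Psi_1+o(\epsilon d^2).$$

Gaussian integration by parts gives

$$-2(\partial_r+\partial_S)\Psi_1=Ha\int_0^\infty D^{1-H}\,\mathbb E\,[\theta'-\theta'']\big(\sqrt SD\xi-\tfrac12rD^2\big)\,dD .$$

As $\theta'-\theta''=\omega>0$, this equals $\epsilon d^2e_H(\lambda)$. The same convergence of gradients shows that $e_H$ is continuous on $[1,\infty]$, with

$$e_H(\infty)=H\,\mathbb E\int_0^{2\xi_+}\tau^{1-H}\big(\tau\xi-\tfrac12\tau^2\big)\,d\tau=c_H .$$

In particular, $e_H$ is bounded away from zero, and (25) follows. ∎
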